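\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ove}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

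\title[K-moduli of del Pezzo surfaces with their lines]{K-moduli of del Pezzo surfaces with their lines via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's theorem that, in degrees $2,3,4$, the K-moduli spaces of del Pezzo surfaces marked by the sum of their lines have no walls and agree with the K-moduli spaces of the unmarked surfaces. One inequality, a consequence of the Hodge index theorem, replaces the classification of degenerate line arrangements. We also recover Zhao's wall in degree $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth del Pezzo surface $X$ of degree $d=1,2,3,4$ contains $240,56,27,16$ lines respectively. Their sum $D$ belongs to $|-rK_X|$, where
$$r=240,\ 28,\ 9,\ 4.$$
Each weight $c$ on this divisor leads to a compactification of the moduli of such surfaces. For $c>\frac1r$ one uses KSBA stable pairs (cf. \cite{HKT09,GKS21}). For $0<c<\frac1r$ the pair $(X,cD)$ is log Fano, and one obtains a K-moduli stack $\mc{M}^K_{d,c}$ with a projective good moduli space $\ove{M}^K_{d,c}$. Without the boundary, one has the K-moduli stack $\mc{M}^K_d$ and its good moduli space $\ove{M}^K_d$, whose points were described in \cite{MM93,OSS16}.

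Zhao \cite{Zha23} introduced the spaces $\ove{M}^K_{d,c}$ and proved that they all coincide with $\ove{M}^K_d$ when $d=2,3,4$. The main step is to show that $(X,\frac1rD)$ stays log canonical when $X$ degenerates to a K-polystable surface. In \cite{Zha23} this is checked by determining the limit arrangements and resolving them. For cubic surfaces the check relies on \cite[Proposition 5.8]{GKS21} and the multiplicities in \cite{Tu05}. For quartic surfaces it goes through five configurations. In degree two it follows the description by Caporaso and Sernesi \cite{CS03} of the bitangents of each type of singular plane quartic. The recent work \cite{Chu26} on Calabi--Yau wall crossing for cubic surfaces takes the results of \cite{Zha23,GKS21} as input. This suggests the following question.

\begin{ques}
Can one prove the log canonicity without knowing which arrangements of lines occur?
\end{ques}

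We show that one can, and obtain a new proof of Zhao's theorem, at the level of stacks.

\begin{theorem}\label{main} \textup{(Corollary \ref{deg34}, Theorem \ref{deg2}; cf. \cite[Theorem 1.1]{Zha23})}
Let $d\in\{2,3,4\}$. For every rational number $0<c<\frac1r$, forgetting the boundary defines isomorphisms
$$\mc{M}^K_{d,c}\simeq\mc{M}^K_d\qquad\text{and}\qquad\ove{M}^K_{d,c}\simeq\ove{M}^K_d.$$
In particular, the interval $(0,\frac1r)$ contains no wall.
\end{theorem}

The new ingredient is Lemma \ref{hodge}: if $s$ classes of lines have the same projection $z$ to a subspace of $K^\perp$, then
$$-z^2\leq\frac1s+\frac1d.$$
This bounds both the multiplicity of a line and the number of lines through a singular point. It lets us treat the Du Val surfaces of all three degrees together, with no list of configurations of singular points or of lines. One family of non-Gorenstein surfaces remains, in degree two, and we handle it by its equation.

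The same viewpoint shortens the computation in degree one, which we include for completeness.

\begin{theorem}\label{main1} \textup{(Proposition \ref{deg1}; cf. \cite[Theorem 1.2]{Zha23})}
The K-moduli $\mc{M}^K_{1,c}$ has a wall $0<c'<\frac1{288}$, at which a pair whose surface has an $A_7$-singularity is destabilized.
\end{theorem}

\textbf{Attribution.} The plan of combining log canonicity with interpolation and Zariski's Main Theorem is Zhao's, as are the surface and the number $288$ in Section \ref{sec:one}. The description of degenerate lines by Weyl group orbits (Lemma \ref{limit}) is classical (cf. \cite{BW79} and \cite[Section 8.2]{Dol12}). So is the fact behind Section \ref{sec:two}, also used in \cite[Section 4.4]{Zha23}, that bitangents tend to the chords through eight points when a quartic tends to a double conic. We prove what we need of both facts, and we assume no result of \cite{Zha23}.

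\section{Preliminaries}

\begin{convention}
The ground field is $\mb{C}$, and our terminology for singularities is that of \cite{KM98}. A del Pezzo surface is a klt projective surface with $-K$ ample. All families are $\mb{Q}$-Gorenstein. The integer $r$ is attached to $d$ as in the introduction.
\end{convention}

\begin{defn}
Let $(X,\Delta)$ be a log Fano surface pair, and let $E$ be a prime divisor on a normal birational model $\pi:Y\to X$, with log discrepancy $A_{X,\Delta}(E)$. Put $L=-K_X-\Delta$ and
$$S_{X,\Delta}(E)=\frac1{L^2}\int_0^\infty\vol(\pi^*L-tE)\,dt,\qquad \beta_{X,\Delta}(E)=A_{X,\Delta}(E)-S_{X,\Delta}(E).$$
\end{defn}

\begin{theorem}\label{val} \textup{(cf. \cite{Fuj19,Li17,BX19})}
The pair $(X,\Delta)$ is K-semistable if and only if $\beta_{X,\Delta}(E)\geq0$ for all $E$. It is K-polystable if and only if, in addition, every $E$ with $\beta_{X,\Delta}(E)=0$ is induced by a one-parameter subgroup of $\Aut(X,\Delta)$.
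\end{theorem}

If $D\sim-rK_X$ and $0\leq c<\frac1r$, then $S_{X,cD}=(1-rc)S_X$. This gives the usual interpolation formula
\begin{equation}\label{interp}
\beta_{X,cD}(E)=(1-rc)\,\beta_X(E)+rc\,A_{X,\frac1rD}(E).
\end{equation}

Let $\mc{M}^K_d$ be the stack of smoothable K-semistable del Pezzo surfaces of degree $d$. For rational $0<c<\frac1r$, consider the stack of smoothable K-semistable pairs $(X,cD)$ with $K_X^2=d$ and $D\sim_{\mb{Q}}-rK_X$. As in \cite{Zha23}, let $\mc{M}^K_{d,c}$ be the closure in it of the locus where $X$ is smooth and $D$ is the sum of the lines. This closure is reduced. A \emph{wall} is a value of $c$ near which the set of pairs $(X,D)$ in $\mc{M}^K_{d,c}$ is not constant.

\begin{theorem}\label{moduli} \textup{(cf. \cite{ADL24,BLX22,LWX19}; for smoothness, \cite{HP10})}
K-semistability is an open condition in families of log Fano pairs. The stacks $\mc{M}^K_d$ and $\mc{M}^K_{d,c}$ are of finite type, they have projective good moduli spaces $\ove{M}^K_d$ and $\ove{M}^K_{d,c}$, and their closed points are the K-polystable objects. The stack $\mc{M}^K_d$ is smooth.
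\end{theorem}

Thus each point of the good moduli space has exactly one closed point above it, and an open substack containing all K-polystable objects is the whole stack. About the unmarked surfaces we need only the following.

\begin{theorem}\label{oss} \textup{(cf. \cite[Sections 4 and 5]{OSS16} and \cite{LWX19})}
Let $d\in\{2,3,4\}$. Smooth del Pezzo surfaces of degree $d$ are K-polystable. If $X\in\mc{M}^K_d$ is K-polystable, then one of the following holds:
\begin{enumerate}
\item every singular point of $X$ is of type $A_n$ with $n\leq5-d$;
\item $d=2$ and $X$ is isomorphic to $X_f=\{uv=f(x,y)\}\subseteq\mb{P}(1,1,4,4)$, where $f$ is a binary octic whose roots have multiplicity at most $4$.
\end{enumerate}
\end{theorem}

The surface $X_f$ is the double cover $w^2=z^2-f$ of $\mb{P}(1,1,4)$, written in the coordinates $u=z-w$ and $v=z+w$.

\begin{defn}
Take a smoothing of a del Pezzo surface $X$ over a smooth pointed curve. The lines of the smooth fibers sweep out a divisor. The restriction of its closure to $X$ is called a \emph{limit of lines} on $X$.
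\end{defn}

The next proposition reduces Theorem \ref{main} to two properties of these limits.

\begin{prop}\label{reduction}
Let $d\in\{2,3,4\}$, and assume that each K-polystable $X\in\mc{M}^K_d$ has only finitely many limits of lines.
\begin{enumerate}
\item Every $X\in\mc{M}^K_d$ has exactly one limit of lines $D_X$, and these form a relative Cartier divisor on the universal surface.
\item If moreover $(X,\frac1rD_X)$ is log canonical for each K-polystable $X$, then Theorem \ref{main} holds in degree $d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Theorem \ref{oss}, the divisor $-rK$ is Cartier on the K-polystable surfaces, hence on the universal surface. By Kawamata--Viehweg vanishing, the systems $|-rK_X|$ form a projective bundle over $\mc{M}^K_d$. The sum of the lines is a section over the dense open locus of smooth surfaces. Let $\Gamma$ be the closure of this section. The points of $\Gamma$ over $X$ are the limits of lines on $X$. The locus over which the projective birational morphism $\Gamma\to\mc{M}^K_d$ is finite is open and contains all closed points, so the morphism is finite. Its target is smooth, so it is an isomorphism by Zariski's Main Theorem.

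(2) Fix a rational $c\in(0,\frac1r)$, and let $X$ be K-polystable. For $D=D_X$, both terms on the right of (\ref{interp}) are nonnegative. If their sum vanishes, then $\beta_X(E)=0$, so $E$ is induced by a one-parameter subgroup of $\Aut(X)$. This subgroup preserves $D_X$, by the uniqueness in (1). Hence $(X,cD_X)$ is K-polystable. By openness, $X\mapsto(X,D_X)$ defines a morphism
$$\sigma:\mc{M}^K_d\longrightarrow\mc{M}^K_{d,c},$$
and it takes closed points to closed points.

The induced map of good moduli spaces is dominant and proper, hence surjective. So every closed point of $\mc{M}^K_{d,c}$ is in the image of $\sigma$. By openness again, the surface $X$ is K-semistable for every $(X,D)\in\mc{M}^K_{d,c}$. The forgetful morphism $\varphi:\mc{M}^K_{d,c}\to\mc{M}^K_d$ is therefore defined, and $\varphi\circ\sigma=\mathrm{id}$. The universal boundary and the pullback by $\varphi$ of the divisor in (1) are relative divisors over a reduced base, and they agree over a dense open subset. They are therefore equal, which means that $\sigma\circ\varphi=\mathrm{id}$.

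Thus $\varphi$ is an isomorphism, and so is the induced map of good moduli spaces. There is no wall because the pairs $(X,D_X)$ do not depend on $c$.
\end{proof}

\section{Du Val del Pezzo pairs}

In this section, $X$ is any del Pezzo surface of degree $d\in\{2,3,4\}$ whose singular points are of type $A_n$ with $n\leq5-d$. We show that it has a unique limit of lines $D$, and that $(X,\frac1rD)$ is log canonical.

Let $\pi:Y\to X$ be the minimal resolution and $H=-K_Y=\pi^*(-K_X)$. By the Hodge index theorem, $H^\perp\subseteq\Pic(Y)_{\mb{Q}}$ is negative definite. Equivalently, every class $T$ satisfies
\begin{equation}\label{index}
d\,T^2\leq(H\cdot T)^2,
\end{equation}
with equality only for multiples of $H$. A \emph{line class} is an element $\ell\in\Pic(Y)$ with $\ell^2=-1$ and $H\cdot\ell=1$. Let $W$ be the group generated by the reflections $T\mapsto T+(T\cdot R)R$ in the $(-2)$-curves $R$. It permutes the line classes.

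\subsection{Line classes}

\begin{lemma}\label{hodge}
Let $V\subseteq H^\perp$ be a subspace. If $s\geq1$ distinct line classes have the same orthogonal projection $z\in V$, then
$$-z^2\leq\frac1s+\frac1d.$$
\end{lemma}

\begin{proof}
Call the classes $\ell_1,\dots,\ell_s$. For $i\neq j$ we have $-2-2\ell_i\cdot\ell_j=(\ell_i-\ell_j)^2<0$, so $\ell_i\cdot\ell_j\geq0$. Since $\ell_i\cdot z=z^2$, the class $T=\sum\ell_i-sz$ satisfies $H\cdot T=s$ and
$$T^2=\Big(\sum\ell_i\Big)^2-s^2z^2\geq-s-s^2z^2.$$
Now apply (\ref{index}) and divide by $ds^2$.
\end{proof}

For instance, let $\alpha\in H^\perp$ be an integral class with $\alpha^2=-2$. Taking $s=1$ and $V=\mb{Q}\alpha$ gives $\frac12(\ell\cdot\alpha)^2\leq\frac32$. Hence
\begin{equation}\label{minuscule}
|\ell\cdot\alpha|\leq1\quad\text{for every line class }\ell.
\end{equation}

\begin{lemma}\label{limit}
For each line class $\ell$, the system $|\ell|$ has exactly one member $E_\ell$. It is the sum of a $(-1)$-curve $C_\ell$ in the orbit $W\ell$ and a nonnegative combination of $(-2)$-curves. The surface $X$ has a unique limit of lines $D$, and
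$$\wt{D}:=\pi^*D=\sum_\ell E_\ell\sim rH.$$
\end{lemma}

\begin{proof}
By Riemann--Roch, $\ell$ is effective. Suppose that $\ell\cdot R<0$ for a $(-2)$-curve $R$. Then $R$ is a fixed component of $|\ell|$, and by (\ref{minuscule}) the class $\ell-R$ is the reflection of $\ell$ in $R$. By induction on the degree with respect to an ample divisor, we may therefore assume that $\ell\cdot R\geq0$ for all $R$.

A member of $|\ell|$ has the form $C+Z$, where $C$ is an irreducible curve with $H\cdot C=1$ and $Z\geq0$ is supported on $(-2)$-curves. By (\ref{index}) and adjunction, $C$ is a $(-1)$-curve. In the equation $0=\ell^2-C^2=\ell\cdot Z+C\cdot Z$ both terms on the right are nonnegative, so both vanish. Hence $Z^2=\ell\cdot Z-C\cdot Z=0$, and $Z=0$. This proves the claims about $|\ell|$.

After a finite base change, any smoothing of $X$ has a simultaneous resolution over a disc, with central fiber $Y$ (cf. \cite[Theorem 4.28]{KM98}). The fibers are rational, so restriction identifies the Picard group of the total space with that of each fiber. A line class has $h^0=1$ on every fiber. Its section on $Y$ therefore extends, and cuts out the corresponding line on the nearby fibers. So the sum of the lines specializes to $\sum E_\ell$. This divisor lies in $|rH|$, and is thus the pullback of its image in $X$.
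\end{proof}

\subsection{Singularities of the pairs}

\begin{lemma}\label{coeff}
Every coefficient of $\wt{D}$ is at most $r$.
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_n$ be the chain of $(-2)$-curves over a singular point $x$, and let $V_x$ be its span. The spaces $V_x$ are mutually orthogonal, and $W$ is the product of their Weyl groups $\mathfrak{S}_{n+1}$. Suppose that a $(-1)$-curve $C$ meets the chain. By (\ref{minuscule}) we have $C\cdot\sum R_i=1$, so $C$ meets just one curve $R_j$. The projection $z_j$ of $C$ to $V_x$ is then, up to sign, the $j$-th fundamental weight of $A_n$. Hence
$$q_j:=-z_j^2=\frac{j(n+1-j)}{n+1}\geq\frac12,\qquad o_j:=|Wz_j|=\binom{n+1}{j}.$$
Since $n\leq3$, the pair $(o_j,q_j)$ is one of $(2,\frac12)$, $(3,\frac23)$, $(4,\frac34)$, $(6,1)$.

\emph{The $(-1)$-curves.} By Lemma \ref{limit}, the coefficient of $C$ is at most $|WC|$. This is the product of the numbers $o_j$ over the chains that $C$ meets. By Lemma \ref{hodge}, with $s=1$ and $V=\bigoplus V_x$, the corresponding numbers $q_j$ have sum at most $1+\frac1d$. If $d\geq3$, there are at most two factors, and the product is at most $(6-d)^2=r$. If $d=2$, there are either three factors equal to $2$, or at most two factors, not both equal to $6$. The product is then at most $24<r$.

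\emph{The $(-2)$-curves.} Let $a_j$ be the coefficient of $R_j$, and put $a_0=a_{n+1}=0$. Let $b_j$ be the number of line classes $\ell$ for which $C_\ell$ meets $R_j$. The equation $\wt{D}\cdot R_j=0$ reads
$$2a_j-a_{j-1}-a_{j+1}=b_j.$$
Each of these $b_j$ classes projects to one of the $o_j$ vectors of $Wz_j\subseteq V_x$. So Lemma \ref{hodge} gives
$$b_j\leq\frac{o_j}{q_j-1/d}$$
whenever $q_j>\frac1d$. This condition fails only for $(d,n)=(2,1)$, and there we use that there are just $56$ line classes. The inverse of the Cartan matrix has positive entries, so the bounds on the $b_j$ give bounds on the $a_j$:
$$\begin{array}{c|c|cc|ccc}
(d,n)&(4,1)&(3,1)&(3,2)&(2,1)&(2,2)&(2,3)\\ \hline
(b_j)\leq&8&12&(9,9)&56&(18,18)&(16,12,16)\\
(a_j)\leq&4&6&(9,9)&28&(18,18)&(22,28,22)
\end{array}$$
All entries of the last row are at most $r$.
\end{proof}

\begin{prop}\label{duval}
The pair $(X,\frac1rD)$ is log canonical.
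\end{prop}

\begin{proof}
Since $\pi$ is crepant, we may work with $(Y,\frac1r\wt{D})$. By Lemma \ref{coeff}, this pair is log canonical wherever the support of $\wt{D}$ has normal crossings. It is also log canonical at any point where $\wt{D}$ has multiplicity at most $r$.

Let $p$ be a point where the crossings are not normal. The components of $\wt{D}$ are smooth, so either two of them are tangent at $p$ or three of them pass through $p$. Let $T$ be the sum of these two or three curves, and let $e=H\cdot T\leq3$ be the number of $(-1)$-curves among them. Each component $C$ has $C^2=H\cdot C-2$, so in both cases $T^2\geq e$. Since $H^\perp$ is negative definite, $e\neq0$, and (\ref{index}) gives $de\leq dT^2\leq e^2$. Thus either $e=d$ and $T\sim H$, or $(d,e)=(2,3)$.

In both cases we use the following remark. A member of $|H|$ that is singular at $p$ contains every component $C$ of $\wt{D}$ through $p$, because $H\cdot C\leq1$.

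Suppose that $T\sim H$. Then no other component of $\wt{D}$ passes through $p$, and every $(-2)$-curve not contained in $T$ is disjoint from $T$. If $T$ contains no $(-2)$-curve, its components are fixed by $W$, and $\mult_p\wt{D}=d\leq r$. Otherwise $d=2$ and $T=C+C'+R$, where $R$ is a $(-2)$-curve and $|WC|=|WC'|=2$. The three curves are pairwise transverse since $T^2=2$, and $\mult_p\wt{D}\leq r+4\leq2r$. Blowing up $p$ therefore gives a normal crossing boundary with coefficients at most $1$.

Suppose that $(d,e)=(2,3)$. A member of $|H|$ cannot contain three $(-1)$-curves, as $H^2=2$. So no member is singular at $p$. The $56$ line classes come in pairs $\{\ell,H-\ell\}$, which makes $\wt{D}$ a sum of $28$ members $E_\ell+E_{H-\ell}$ of $|H|$. Hence $\mult_p\wt{D}\leq28=r$.
\end{proof}

\begin{corollary}\label{deg34}
Theorem \ref{main} holds for cubic and quartic del Pezzo surfaces.
\end{corollary}

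\begin{proof}
By Theorem \ref{oss}, Lemma \ref{limit} and Proposition \ref{duval} apply to every K-polystable surface of degree $3$ or $4$. They give the two hypotheses of Proposition \ref{reduction}.
\end{proof}

\section{The degree two case}\label{sec:two}

Only the surfaces $X_f=\{uv=f(x,y)\}\subseteq\mb{P}(1,1,4,4)$ are left. For every nonzero octic $f$, the surface $X_f$ has two points of type $\frac14(1,1)$, its other singular points are of type $A$, and $-K_{X_f}=\mc{O}(2)$. In particular it is smoothable (cf. \cite{HP10}).

\begin{lemma}\label{chords}
Every limit of lines on $X_f$ has the form $\dv(g)$, where $g$ is a binary form of degree $56$ dividing $f^{28}$. In particular, there are only finitely many.
\end{lemma}

\begin{proof}
Put $(x_0,x_1,x_2)=(x^2,xy,y^2)$ and $Q_0=x_0x_2-x_1^2$, and write $f=G_0(x_0,x_1,x_2)$ with $G_0$ a quartic. The anticanonical ring of $X_f$ is
$$\mb{C}[x_0,x_1,x_2,u,v]/(Q_0,\ uv-G_0),\qquad\deg x_i=1,\quad\deg u=\deg v=2.$$
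Consider a smoothing over $\mb{C}[[t]]$. After a finite base change, all the lines of the generic fiber are defined over $\mb{C}((t))$. Since $H^1(X_f,-mK_{X_f})=0$ for $m\geq0$, the anticanonical ring of the family is a flat deformation of the ring above. So the generators and the two relations lift. In the second relation, factor the part that is quadratic in $u,v$ by Hensel's lemma. Then remove the terms linear in $u,v$ by adding quadrics in the $x_i$ to $u$ and $v$. The relations become
$$au+bv=Q,\qquad uv=G,$$
where $a,b\in t\,\mb{C}[[t]]$, and $Q,G\in\mb{C}[[t]][x_0,x_1,x_2]$ reduce to $Q_0,G_0$ modulo $t$.

The generic fiber is a double plane via $(x_0:x_1:x_2)$. The sum of its lines is cut out by the product of the $28$ linear forms $\lambda$ defining the bitangents of the branch curve. Scale each $\lambda$ to have coefficients in $\mb{C}[[t]]$ and nonzero reduction $\lambda_0$. The limit of lines is then cut out by $g=\prod\lambda_0(x^2,xy,y^2)$. It suffices to show that each factor divides $f$, that is, $G_0\in(Q_0,\lambda_0)$.

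The ring $B=\mb{C}[[t]][x_0,x_1,x_2]/(\lambda)$ is a polynomial ring in two variables over $\mb{C}[[t]]$. A line above the bitangent maps isomorphically onto it, so $u$ and $v$ restrict on this line to elements of $B[t^{-1}]$. The elements $au$ and $bv$ have sum $Q$ and product $abG$. They are thus integral over $B$, and lie in $B$. In the domain $B/tB$ their product is zero and their sum is $Q_0$, which is nonzero there because the conic is irreducible. By symmetry we may assume $au\equiv Q_0\pmod t$. Then $a\neq0$ and $G=(au)(v/a)$. Since the prime $t$ does not divide $au$, we get $v/a\in B$. Reducing modulo $t$ gives $G_0\in(Q_0,\lambda_0)$.
\end{proof}

By Lemmas \ref{limit} and \ref{chords}, Proposition \ref{reduction}(1) applies in degree two. So $D_X$ is defined for all $X\in\mc{M}^K_2$, and it varies algebraically with $X$.

\begin{prop}\label{octic}
If $X_f$ is K-semistable, then $D_{X_f}=7\dv(f)$. If moreover the roots of $f$ have multiplicity at most $4$, then $(X_f,\frac1{28}D_{X_f})$ is log canonical.
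\end{prop}

\begin{proof}
The octics $f$ for which $X_f$ is K-semistable form an open set $U\subseteq\mb{A}^9$. Writing $D_{X_f}=\dv(g)$ defines a morphism $U\to\mb{P}^{56}$, $f\mapsto[g]$. The closed condition $g\mid f^{28}$ holds on $U$, and so at its generic point. The generic octic is irreducible over the field $\mb{C}(U)$. Hence $[g]=[f^7]$ at the generic point, and therefore on all of $U$.

It remains to examine $(X_f,\frac14\dv(f))$. Near a point with $(x,y)\neq(0,0)$ lying over a root of multiplicity $m\leq4$, the pair is analytically isomorphic to an open subset of $(\{uv=\xi^m\},\frac m4\dv(\xi))$. This is log canonical, because $\dv(\xi)$ is the reduced toric boundary. Near either point with $x=y=0$, the pair is a quotient of $(\mb{A}^2,\frac14\dv(f))$ by a group acting freely off the origin. Blowing up the origin gives a normal crossing boundary, in which the exceptional curve has coefficient $\frac84-1=1$ and the other curves have coefficients $\frac m4\leq1$. The quotient is then log canonical by \cite[Proposition 5.20]{KM98}.
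\end{proof}

\begin{theorem}\label{deg2}
Theorem \ref{main} holds in degree two.
\end{theorem}

\begin{proof}
By Theorem \ref{oss}, each K-polystable surface is covered by Proposition \ref{duval} or Proposition \ref{octic}. Now apply Proposition \ref{reduction}(2).
\end{proof}

\section{A wall in the degree one case}\label{sec:one}

A Du Val del Pezzo surface of degree one is a hypersurface $w^2=F(x,y,z)$ in $\mb{P}(1,1,2,3)$, where $F$ is monic of degree three in $z$. We use one known fact about the unmarked surfaces.

\begin{theorem}\label{a7} \textup{(cf. \cite[Section 6.1.2]{OSS16}, \cite[Main Theorem]{Den24})}
If $F$ is irreducible and the only singular point of the surface $X$ is of type $A_7$, then $X$ is uniformly K-stable. That is, there is an $\varepsilon>0$ with $\beta_X(E)\geq\varepsilon A_X(E)$ for all $E$.
\end{theorem}

Choose a smooth plane cubic $\Sigma$ and a point $p\in\Sigma$ such that $\eta=\mc{O}_\Sigma(1)(-3p)$ is not torsion. Blow up the plane eight times, each time at the point over $p$ on the strict transform of $\Sigma$. Call the result $Y$, and let $h,e_1,\dots,e_8$ be the standard orthogonal basis of $\Pic(Y)$. The strict transform of $\Sigma$ has class $H=-K_Y$ and square $1$, so $H$ is nef and big. A $(-2)$-curve $R$ is disjoint from this curve, so $\eta^{\otimes(h\cdot R)}$ is trivial and $h\cdot R=0$. The $(-2)$-curves are therefore $R_j=e_j-e_{j+1}$ for $1\leq j\leq7$. Thus the anticanonical model $\pi:Y\to X$ has exactly one singular point, of type $A_7$.

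If $F$ were reducible, it would have a factor $z-q(x,y)$. The smooth rational curve $C=\{z-q=w=0\}$ would then satisfy $2C\sim-2K_X$. Since $\Cl(X)=\Pic(Y)/\langle R_j\rangle\simeq\mb{Z}^2$ has no torsion, $C$ would lie in $|-K_X|$, whose members have arithmetic genus one. So $F$ is irreducible, and Theorem \ref{a7} applies to $X$.

\begin{prop}\label{deg1}
Let $D$ be a limit of lines on this surface $X$. There is a number $0<c'<\frac1{288}$ such that, for rational $0<c<\frac1{240}$, the pair $(X,cD)$ is K-semistable if and only if $c\leq c'$. In particular, $c'$ is a wall.
\end{prop}

\begin{proof}
We first show that $\ord_{R_4}(D)\geq288$. Pass to a simultaneous resolution of the smoothing. Let $E_\ell\subseteq Y$ be the limit of the line of class $\ell$, and let $L_\ell=\pi_*E_\ell$, so that $D=\sum L_\ell$. Let $m_j\geq0$ be the intersection number of $R_j$ with the strict transform of $L_\ell$. Inverting the Cartan matrix gives
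$$2\ord_{R_4}(L_\ell)=\sum_jm_j\min(j,8-j).$$
The class $\Theta=\sum jR_j=3h-H-8e_8$ has intersection number divisible by $8$ with each $R_i$. Hence
$$\sum_jjm_j\equiv\ell\cdot\Theta\equiv3k-1\pmod 8,\qquad\text{where }k=\ell\cdot h.$$
So $2\ord_{R_4}(L_\ell)$ is at least the distance from $3k-1$ to $8\mb{Z}$.

For $k=3$ we can do better. In this case $\ell=H+e_i-e_j$ with $i\neq j$, so $L_\ell\sim-K_X$ is Cartier. The divisor $E_\ell$ is connected, being a limit of connected curves, and it meets the chain because $\ell$ is not orthogonal to the chain. So $L_\ell$ passes through the singular point, and $\ord_{R_4}(L_\ell)\geq1$. The standard list of the $240$ classes (cf. \cite[Section 8.2]{Dol12}) now gives
$$\begin{array}{c|ccccccc}
k&0&1&2&3&4&5&6\\ \hline
\text{number of classes}&8&28&56&56&56&28&8\\
2\ord_{R_4}(L_\ell)\geq&1&2&3&2&3&2&1
\end{array}$$
and summing yields $2\ord_{R_4}(D)\geq576$.

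It follows that $\beta_{X,cD}(R_4)<A_{X,cD}(R_4)\leq0$ for $c\geq\frac1{288}$. On the other hand, by Theorem \ref{a7},
$$\beta_{X,cD}(E)\geq\beta_X(E)-c\ord_E(D)\geq\Big(\varepsilon-\frac{c}{\lct(X;D)}\Big)A_X(E),$$
which is positive for all $E$ when $c$ is small. Each $\beta_{X,cD}(E)$ is an affine function of $c$. So the set of $c$ for which they are all nonnegative is an interval $[0,c']$ with $0<c'<\frac1{288}$. For $c\leq c'$ the nearby pairs in the smoothing are K-semistable by openness, so $(X,D)$ is a point of $\mc{M}^K_{1,c}$. For $c>c'$ it is not.
\end{proof}

\end{document}
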